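\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\res}{res}
\newcommand{\GW}{\overline{\mathrm{GW}}}
\newcommand{\Id}{\mathrm{Id}}

\title{An elementary construction of Goodey--Weil distributions\\ for valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knoerr proved that a homogeneous, continuous, dually epi-translation invariant valuation on convex functions is represented by a distribution whose support is a compact subset of the diagonal. We give a short proof of this theorem, in its original generality, which starts from the definition of a valuation. It needs neither McMullen's decomposition nor any other result of valuation theory. The main observation is that the increment of such a valuation under the addition of $\max(\ell,0)$, with $\ell$ affine, depends only on the restriction of its argument to the hyperplane $\{\ell=0\}$. The same observation gives the homogeneous decomposition and the description of valuations on open convex sets, the latter for every Hausdorff target space.
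\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General background}

Fix a real vector space $V$ of finite dimension $n$ and a Hausdorff real topological vector space $F$. By a theorem of McMullen \cite{McMullen}, continuous translation invariant valuations on convex bodies are polynomial with respect to Minkowski addition. This allowed Goodey and Weil \cite{GoodeyWeil} to represent the homogeneous ones by distributions on products of spheres, and Alesker \cite{Alesker} showed that these distributions are supported on the diagonal. This note concerns the counterpart of these results for convex functions.

Write $\Conv(V)$ for the set of lower semi-continuous convex functions $f:V\to(-\infty,\infty]$ whose domain $\dom f=\{f<\infty\}$ is not empty, with the topology of epi-convergence. The finite-valued functions form the subset $\Conv(V,\R)$. A set $C\subset\Conv(V)$ is a \emph{cone} if it contains $f+th$ whenever $f,h\in C$ and $t>0$. A cone is \emph{regular} if the domain of each of its elements has interior points. For a cone $C\supset\Conv(V,\R)$, the space $\VConv(C;V,F)$ consists of the continuous maps $\mu:C\to F$ that are \emph{valuations},
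\[
\mu(f)+\mu(h)=\mu(\max(f,h))+\mu(\min(f,h))\quad\text{if all four functions lie in }C,
\]
and are \emph{dually epi-translation invariant},
\[
\mu(f+\ell)=\mu(f)\quad\text{for }f\in C\text{ and }\ell:V\to\R\text{ affine}.
\]
Those with $\mu(tf)=t^k\mu(f)$ for all $t>0$ and $f\in C$ form the subspace $\VConv_k(C;V,F)$. We drop $C$ from the notation when $C=\Conv(V,\R)$.

Colesanti, Ludwig and Mussnig \cite{CLM} decomposed $\VConv(V,\R)$ into homogeneous parts. Knoerr \cite{Knoerr} extended the decomposition to general $C$ and $F$ and constructed the Goodey--Weil distributions in this setting. Both papers derive polynomiality from McMullen's theorem. In \cite{Knoerr} this is done by passing to convex bodies in dimension $n+1$ and then excluding the degree $n+1$ with a lemma of Mussnig. The later treatment of Knoerr and Ulivelli \cite{KnoerrUlivelli}, on which \cite{KnoerrLocal} builds, covers the larger class of polynomial valuations. It also passes to convex bodies, where it applies the Pukhlikov--Khovanskii extension of McMullen's theorem.

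\subsection{Results of the present paper}

We reprove the three main theorems of \cite{Knoerr} and keep their numbering. The central one is Theorem~\ref{main:GW}, whose statement already depends on the polynomiality behind Theorem~\ref{main:decomposition}.

\begin{maintheorem}\label{main:decomposition}
For every cone $C$ with $\Conv(V,\R)\subset C\subset\Conv(V)$,
\[
\VConv(C;V,F)=\bigoplus_{k=0}^{n}\VConv_k(C;V,F).
\]
\end{maintheorem}

If $C$ is regular and $k\ge1$, each $\mu\in\VConv_k(C;V,F)$ has a unique \emph{polarization} (Corollary~\ref{cor:polarization}). This is a symmetric map $\bar\mu:C^k\to F$, additive and positively homogeneous in each argument, with $\bar\mu(f,\dots,f)=\mu(f)$. For locally convex $F$ with completion $\bar F$, let $\mathcal D'(V^k,\bar F)$ be the space of continuous linear maps $C_c^\infty(V^k)\to\bar F$.

\begin{maintheorem}\label{main:GW}
Suppose that $F$ is locally convex and carries a continuous norm. Let $C\supset\Conv(V,\R)$ be a regular cone, $k\ge1$, and $\mu\in\VConv_k(C;V,F)$. Then exactly one compactly supported distribution $\GW(\mu)\in\mathcal D'(V^k,\bar F)$ satisfies
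\begin{equation}\label{eq:GW}
\GW(\mu)(f_1\otimes\dots\otimes f_k)=\bar\mu(f_1,\dots,f_k)\quad\text{for all }f_1,\dots,f_k\in\Conv(V,\R)\cap C^\infty(V).
\end{equation}
Its support lies in the diagonal of $V^k$.
\end{maintheorem}

For a non-empty open convex set $U\subset V$, let $\Conv(U,\R)$ be the space of convex functions $U\to\R$ with locally uniform convergence, and let $\VConv(U,F)$ be the space of continuous, dually epi-translation invariant valuations on it. Put $C_U=\{f\in\Conv(V):U\subset\dom f\}$. Spaces of valuations carry the compact-open topology.

\begin{maintheorem}\label{main:open}
Composition with the restriction map $\res:C_U\to\Conv(U,\R)$ is a topological isomorphism
\[
\res^*:\VConv(U,F)\to\VConv(C_U;V,F).
\]
\end{maintheorem}

In \cite{Knoerr}, Theorem~\ref{main:open} is deduced from the theory of supports, and $F$ is assumed to be locally convex with a continuous norm. Our proof needs neither assumption.

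The main simplification is a direct proof of polynomiality. Call $\ell^+=\max(\ell,0)$ a \emph{hinge} if $\ell$ is a non-constant affine function. We show that $\mu(f+\ell^+)-\mu(f)$ is a valuation on the hyperplane $\{\ell=0\}$ (Lemma~\ref{lem:hinge}), and that $\mu$ is constant if all these increments vanish (Lemma~\ref{lem:constant}). Induction on $n$ then gives polynomiality with the sharp degree. No dissection of polytopes, inclusion--exclusion principle or Legendre transform is involved. After that, the distribution is given by one Fourier series, which has compact support by construction, and diagonality takes a single application of the valuation property.

Several ingredients have earlier sources. Hinges correspond to segments, and the proof of Lemma~\ref{lem:constant} is modelled on the use of segments and generalized zonoids in Klain's proof of Hadwiger's theorem \cite{Klain}. The recognition of polynomials by iterated differences goes back to Fr\'echet; Lemma~\ref{lem:frechet} is the version for semigroups in \cite{Djokovic}. Hepworth \cite{Hepworth} combined this criterion with induction on the dimension to prove McMullen's theorem, using a dissection of simplices. Extending the polarization to differences of convex functions is the method of \cite{GoodeyWeil,Knoerr}. That compactness of the support is forced by the topology alone was observed in \cite{KnoerrUlivelli}. Finally, the proof of diagonality adapts the usual argument for additive functionals in field theory \cite[Lemma 3.1]{BDF}. It replaces the construction with separating hyperplanes in \cite{Knoerr}.

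\section{Convex functions}

We identify $V$ with Euclidean $\R^n$. The closed ball of radius $R$ about the origin is $B_R$, and $H_u$ is the Hessian of $u$.

\subsection{Topology}

Recall that $f_j$ epi-converges to $f$ if, for each $x$, we have $\liminf f_j(x_j)\ge f(x)$ along every sequence $x_j\to x$, and $f_j(x_j)\to f(x)$ along at least one. This convergence is metrizable \cite[Theorem 7.58]{RW}, and it is clearly preserved by multiplication with a fixed $t>0$.

\begin{proposition}[{\cite[Theorem 7.17]{RW}}]\label{prop:epi}
Let $f_j,f\in\Conv(V)$, where $\dom f$ has interior points. Then epi-convergence of $f_j$ to $f$ is equivalent to pointwise convergence on a dense set, and also to uniform convergence on each compact set disjoint from the boundary of $\dom f$.
\end{proposition}

So $\Conv(V,\R)$ has the topology of locally uniform convergence. Moreover, addition is continuous on a regular cone, because boundaries of convex sets are nowhere dense.

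Every $f\in\Conv(V)$ is the supremum of a sequence of affine functions $\ell_i$. The continuous functions $\max(\ell_1,\dots,\ell_j)$ increase to $f$, and hence epi-converge to it. Thus \emph{the finite Lipschitz convex functions are dense in $\Conv(V)$}.

\subsection{Approximation by polynomials}

The next lemma and its proof are classical; see \cite{Shvedov}.

\begin{lemma}\label{lem:polynomials}
Convex polynomials are dense in $\Conv(V,\R)$.
\end{lemma}

\begin{proof}
Let $f\in\Conv(V,\R)$ and $R,\epsilon>0$. Mollify $f$, add a small positive multiple of $|x|^2$, and apply the Weierstrass theorem in $C^2(B_{2R})$. This gives a polynomial $p$ with $|p-f|<\epsilon$ on $B_R$ and $H_p\ge0$ on $B_{2R}$. Put $\rho(x)=|x|/(2R)$. There are $c,d\ge0$ with $H_p\ge-c\rho^{d}\,\Id$ on $\{\rho\ge1\}$, whereas
\[
H_{\rho^{2N}}\ge 2N(2R)^{-2}\rho^{2N-2}\,\Id\quad\text{on }V.
\]
For large $N$, the polynomial $p+\rho^{2N}$ is therefore convex on $V$. On $B_R$ it differs from $f$ by less than $\epsilon+4^{-N}$.
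\end{proof}

\section{Increments of dually epi-translation invariant valuations}

For $g\in\Conv(V,\R)$ and a map $\mu:\Conv(V,\R)\to F$, set
\[
\Delta_g\mu(f):=\mu(f+g)-\mu(f).
\]
These operators commute with each other and satisfy
\begin{equation}\label{eq:sum}
\Delta_{g+h}=\Delta_g+\Delta_h+\Delta_g\Delta_h.
\end{equation}
They map $\VConv(V,F)$ into itself, since adding $g$ commutes with maxima and minima.

\begin{lemma}\label{lem:hinge}
Let $\mu\in\VConv(V,F)$, let $\ell$ be a non-constant affine function, and let $P$ be the orthogonal projection onto the hyperplane $E=\{\ell=0\}$. Then
\[
\Delta_{\ell^+}\mu(f)=\Delta_{\ell^+}\mu(f\circ P)\quad\text{for all }f\in\Conv(V,\R).
\]
\end{lemma}

\begin{proof}
Put $\nu=\Delta_{\ell^+}\mu$. We first claim that for $f,h\in\Conv(V,\R)$,
\begin{equation}\label{eq:half}
\nu(f)=\nu(h)\quad\text{if $f\le h$, with equality on $\{\ell\ge0\}$ or on $\{\ell\le0\}$.}
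\end{equation}
As $(-\ell)^+=\ell^+-\ell$, replacing $\ell$ by $-\ell$ does not change $\nu$. So we may assume that $f=h$ on $\{\ell\ge0\}$. Then
\[
\max(f+\ell^+,h)=h+\ell^+,\qquad\min(f+\ell^+,h)=f.
\]
The valuation property gives $\mu(f+\ell^+)+\mu(h)=\mu(h+\ell^+)+\mu(f)$, which is \eqref{eq:half}.

By continuity it is enough to prove the lemma for Lipschitz $f$. Then $g=f\circ P$ satisfies $|f-g|\le t|\ell|$ for some $t>0$. Hence
\[
f\le\max(f,g-t\ell)\le g+t|\ell|,
\]
where the first inequality is an equality on $\{\ell\ge0\}$ and the second is an equality on $\{\ell\le0\}$. By \eqref{eq:half}, $\nu(f)=\nu(g+t|\ell|)$. The same holds with $g$ in place of $f$, so $\nu(f)=\nu(g)$.
\end{proof}

\begin{lemma}\label{lem:constant}
If $\mu\in\VConv(V,F)$ satisfies $\Delta_{\ell^+}\mu=0$ for every hinge $\ell^+$, then $\mu$ is constant.
\end{lemma}

\begin{proof}
The set $Z=\{g\in\Conv(V,\R):\Delta_g\mu=0\}$ is closed and contains all affine functions and hinges. By \eqref{eq:sum},
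\begin{equation}\label{eq:cancel}
g\in Z\iff g+h\in Z\qquad\text{for }g\in\Conv(V,\R),\ h\in Z.
\end{equation}
On $\R$, a maximum of finitely many affine functions is an affine function plus a finite sum of hinges. Passing to limits, we find that $\theta\circ\lambda\in Z$ for every convex $\theta:\R\to\R$ and every $\lambda\in V^*$.

Any polynomial $p$ on $V$ is a linear combination of powers $\lambda^m$ with $\lambda\in V^*$, and $s\mapsto s^m$ is a difference of convex functions on $\R$. Hence $p+h\in Z$ for some $h\in Z$. If $p$ is convex, \eqref{eq:cancel} gives $p\in Z$. Lemma~\ref{lem:polynomials} now shows that $Z=\Conv(V,\R)$, so $\mu(g)=\mu(0)$ for all $g$.
\end{proof}

\section{Homogeneous decomposition}
\subsection{Polynomiality}

\begin{theorem}\label{thm:differences}
If $\mu\in\VConv(V,F)$ and $g_0,\dots,g_n\in\Conv(V,\R)$, then $\Delta_{g_0}\cdots\Delta_{g_n}\mu=0$.
\end{theorem}

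\begin{proof}
We use induction on $n$. For $n=0$ every function is affine, so $\Delta_{g_0}\mu=0$. Let $n\ge1$, and let $\ell$, $E$ and $P$ be as in Lemma~\ref{lem:hinge}. After choosing an origin in $E$, the formula $\mu_E(h)=\Delta_{\ell^+}\mu(h\circ P)$ defines an element of $\VConv(E,F)$. The lemma says that $\Delta_{\ell^+}\mu(f)=\mu_E(f|_E)$. Since $\dim E=n-1$, the induction hypothesis gives
\[
\Delta_{\ell^+}\Delta_{g_1}\cdots\Delta_{g_n}\mu(f)=\Delta_{g_1|_E}\cdots\Delta_{g_n|_E}\mu_E(f|_E)=0.
\]
This holds for every hinge, so $\Delta_{g_1}\cdots\Delta_{g_n}\mu$ is constant by Lemma~\ref{lem:constant}.
\end{proof}

The rest of this section is formal. If $A$ is symmetric and additive in each of its $d$ arguments and $a(f)=A(f,\dots,f)$, then $\Delta_ga(f)$ equals $d\,A(g,f,\dots,f)$ plus terms with fewer copies of $f$. Iterating, we obtain
\begin{equation}\label{eq:top}
\Delta_{g_1}\cdots\Delta_{g_d}a\equiv d!\,A(g_1,\dots,g_d).
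\end{equation}

\begin{lemma}\label{lem:frechet}
Let $\mu:\Conv(V,\R)\to F$ be a continuous map whose differences of order $d+1$ all vanish. Then $\mu(f)=\sum_{k=0}^dA_k(f,\dots,f)$, where $A_k:\Conv(V,\R)^k\to F$ is continuous, symmetric, and additive and positively homogeneous in each argument.
\end{lemma}

\begin{proof}
For $d=0$ the map is constant. For $d\ge1$, each $\Delta_{g_1}\cdots\Delta_{g_d}\mu$ is constant; call its value $d!\,A_d(g_1,\dots,g_d)$. The map $A_d$ is continuous and symmetric. It is additive in each argument by \eqref{eq:sum}, and hence positively homogeneous by continuity. By \eqref{eq:top}, all differences of order $d$ of $f\mapsto\mu(f)-A_d(f,\dots,f)$ vanish, and induction on $d$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main:decomposition} and polarization}

\begin{proof}[Proof of Theorem~\ref{main:decomposition}]
Let $\mu\in\VConv(C;V,F)$. Theorem~\ref{thm:differences} and Lemma~\ref{lem:frechet} give
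\begin{equation}\label{eq:expansion}
\mu(tf)=\sum_{k=0}^nt^kA_k(f,\dots,f)\quad\text{for }f\in\Conv(V,\R),\ t>0.
\end{equation}
Invert the Vandermonde matrix to find numbers $c_{kj}$ with $\sum_{j=1}^{n+1}c_{kj}j^i=\delta_{ki}$ for $0\le i,k\le n$. Then $\mu_k(f):=\sum_{j=1}^{n+1}c_{kj}\mu(jf)$ defines an element of $\VConv(C;V,F)$, and $\mu_k(f)=A_k(f,\dots,f)$ for finite $f$. The identities $\mu_k(tf)=t^k\mu_k(f)$ and $\mu(f)=\sum_k\mu_k(f)$ therefore hold for finite $f$, and by density for all $f\in C$. The sum is direct because the functions $t^k$ are linearly independent.
\end{proof}

\begin{corollary}\label{cor:polarization}
If $C\supset\Conv(V,\R)$ is a regular cone and $k\ge1$, then every $\mu\in\VConv_k(C;V,F)$ has a unique polarization $\bar\mu:C^k\to F$, and $\bar\mu$ is continuous.
\end{corollary}

\begin{proof}
By \eqref{eq:top} the only candidate is
\[
\bar\mu(f_1,\dots,f_k)=\frac1{k!}\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\mu\Big(\sum_{i\in I}f_i\Big).
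\]
This map is continuous because addition is continuous on $C$. Comparing coefficients in \eqref{eq:expansion} gives $\mu(f)=A_k(f,\dots,f)$ for finite $f$, where $A_k:=0$ if $k>n$. So $\bar\mu=A_k$ on $\Conv(V,\R)^k$ by \eqref{eq:top}, and the required identities extend to $C$ by density.
\end{proof}

\section{Goodey--Weil embedding}

Let $F$, $C$, $k$ and $\mu$ be as in Theorem~\ref{main:GW}, and let $\DC(V)$ be the vector space of differences of finite convex functions. An additive, positively homogeneous map $A$ on $\Conv(V,\R)$ has the unique linear extension $f-h\mapsto A(f)-A(h)$. Applying this to each argument in turn, we extend $\bar\mu$ from $\Conv(V,\R)^k$ to a symmetric $k$-linear map $\DC(V)^k\to F$, still written $\bar\mu$.

If $u\in C^2(V)$ and $H_u\ge-a\,\Id$ with $a\ge0$, then $u\in\DC(V)$, as the decomposition
\begin{equation}\label{eq:dc}
u=(u+a|x|^2)-a|x|^2
\end{equation}
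shows. In particular, $\DC(V)$ contains the space $C_b^2(V)$ of $C^2$-functions for which the norm $\|u\|_{C_b^2}=\sup|u|+\sup|\nabla u|+\sup\|H_u\|_{\mathrm{op}}$ is finite.

We will also use the following standard fact. For open sets $U_1,\dots,U_k\subset V$, the products $\phi_1\otimes\dots\otimes\phi_k$ with $\phi_i\in C_c^\infty(U_i)$ span a dense subspace of $C_c^\infty(U_1\times\dots\times U_k)$. Indeed, one can expand a test function in a Fourier series on a large cube and multiply the series by a product of cut-off functions.

\subsection{Construction and compactness of the support}

\begin{lemma}\label{lem:estimate}
\begin{enumerate}
\item[(i)] For each continuous semi-norm $|\cdot|_F$ on $F$ there is $c>0$ such that $|\bar\mu(u_1,\dots,u_k)|_F\le c\prod_i\|u_i\|_{C_b^2}$ for all $u_1,\dots,u_k\in C_b^2(V)$.
\item[(ii)] There is $R>0$ with the following property. If $u\in C^2(V)$ vanishes on $B_R$ and $H_u$ is bounded below, then $\bar\mu(u,u_2,\dots,u_k)=0$ for all $u_2,\dots,u_k\in\DC(V)$.
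\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\cdot|_F$ be a continuous semi-norm. By continuity at $(0,\dots,0)$, there are $r,\delta>0$ such that $|\bar\mu(f_1,\dots,f_k)|_F\le1$ for all finite convex $f_i$ with $\|f_i\|_{C(B_r)}\le\delta$. For arbitrary $f_i\in\Conv(V,\R)$, apply this to $\delta f_i/(\|f_i\|_{C(B_r)}+\epsilon)$ and let $\epsilon\to0$. The result is
\begin{equation}\label{eq:bound}
|\bar\mu(f_1,\dots,f_k)|_F\le\delta^{-k}\prod_{i=1}^k\|f_i\|_{C(B_r)}.
\end{equation}
For (i), decompose each $u_i$ as in \eqref{eq:dc} with $a=\|u_i\|_{C_b^2}$ and apply \eqref{eq:bound} to the $2^k$ resulting terms.

For (ii), let $|\cdot|_F$ be a continuous norm, take the corresponding $r$, and set $R=r+1$. If $H_u\ge-a\,\Id$ with $a\ge0$, put $h=a\max(|x|^2-r^2,0)$. The function $u+h$ equals the convex function $h$ on $\{|x|<R\}$ and has non-negative Hessian on $\{|x|>r\}$. It is thus locally convex, and so convex. Both $u+h$ and $h$ vanish on $B_r$. By \eqref{eq:bound} and multilinearity, $\bar\mu(u+h,u_2,\dots,u_k)=\bar\mu(h,u_2,\dots,u_k)=0$.
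\end{proof}

\begin{proposition}\label{prop:construction}
Exactly one compactly supported distribution $\GW(\mu)\in\mathcal D'(V^k,\bar F)$ satisfies \eqref{eq:GW}. For all $\phi_1,\dots,\phi_k\in C_c^\infty(V)$,
\begin{equation}\label{eq:test}
\GW(\mu)(\phi_1\otimes\dots\otimes\phi_k)=\bar\mu(\phi_1,\dots,\phi_k).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dc}, test functions are differences of smooth convex functions. So \eqref{eq:GW} implies \eqref{eq:test}, and uniqueness follows from the density of tensor products.

For existence, take $R$ from Lemma~\ref{lem:estimate}, a cube $Q=[-L,L]^n$ with $L>R$, and a smooth function $\chi$ that is supported in the interior of $Q$ and equals $1$ on $B_R$. The periodic functions
\[
e_m(x)=(2L)^{-n/2}\Big(\cos\frac{\pi\langle m,x\rangle}{L}+\sin\frac{\pi\langle m,x\rangle}{L}\Big),\qquad m\in\Z^n,
\]
form a real orthonormal basis of $L^2(Q)$. For $\Phi\in C^\infty(V^k)$ define
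\[
T(\Phi):=\sum_{\mathbf m}c_{\mathbf m}(\Phi)\,\bar\mu(e_{m_1},\dots,e_{m_k}),\qquad
c_{\mathbf m}(\Phi):=\int_{Q^k}\Phi\cdot(\chi e_{m_1}\otimes\dots\otimes\chi e_{m_k}),
\]
where $\mathbf m=(m_1,\dots,m_k)$ runs through $(\Z^n)^k$. Integration by parts and Lemma~\ref{lem:estimate}(i) give
\[
|c_{\mathbf m}(\Phi)|\le C_N(1+|\mathbf m|)^{-N}\|\Phi\|_{C^N(Q^k)},\qquad
|\bar\mu(e_{m_1},\dots,e_{m_k})|_F=O\big((1+|\mathbf m|)^{2k}\big)
\]
for every $N$ and every continuous semi-norm. Taking $N>k(n+2)$, we see that the series converges in $\bar F$ and that $|T(\Phi)|_F$ is at most a constant times $\|\Phi\|_{C^N(Q^k)}$. Hence $T$ is a distribution with support in $Q^k$.

Let $f_1,\dots,f_k$ be smooth and convex, and let $v_i$ be the periodic extension of $(\chi f_i)|_Q$. Each $v_i$ is smooth, so its Fourier series converges in $C_b^2(V)$. Lemma~\ref{lem:estimate}(i) therefore yields
\[
T(f_1\otimes\dots\otimes f_k)=\bar\mu(v_1,\dots,v_k).
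\]
The function $f_i-v_i$ vanishes on $B_R$. Its Hessian is bounded below, because $f_i$ is convex and $v_i$ is periodic. By Lemma~\ref{lem:estimate}(ii) and symmetry, we may replace $v_i$ by $f_i$ on the right, one argument at a time. Thus $\GW(\mu):=T$ satisfies \eqref{eq:GW}.
\end{proof}

\subsection{Diagonality of the support}

\begin{proposition}\label{prop:diagonal}
The support of $\GW(\mu)$ lies in the diagonal of $V^k$.
\end{proposition}

\begin{proof}
We may assume $k\ge2$. After a permutation of the factors, any point off the diagonal lies in a set $U_1\times U_2\times V^{k-2}$ with $U_1,U_2$ open and disjoint. By \eqref{eq:test}, symmetry and the density of tensor products, it suffices to show that $\bar\mu(\phi_1,\dots,\phi_k)=0$ for all test functions with $\phi_1\in C_c^\infty(U_1)$ and $\phi_2\in C_c^\infty(U_2)$. Each element of $C_c^\infty(U_i)$ is a difference of two non-negative elements, so we may assume $\phi_1,\phi_2\ge0$.

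Take $t_1,\dots,t_k\ge0$ small and put $f=|x|^2+\sum_{i\ge3}t_i\phi_i$. The functions $f+t_1\phi_1$ and $f+t_2\phi_2$ have maximum $f+t_1\phi_1+t_2\phi_2$ and minimum $f$, and all four are convex. Hence
\[
\mu(f+t_1\phi_1+t_2\phi_2)=\mu(f+t_1\phi_1)+\mu(f+t_2\phi_2)-\mu(f).
\]
Since $\mu(h)=\bar\mu(h,\dots,h)$ with $\bar\mu$ multilinear, each term is a polynomial in $t_1,\dots,t_k$. On the left, the coefficient of $t_1\cdots t_k$ is $k!\,\bar\mu(\phi_1,\dots,\phi_k)$. On the right it is zero, as no term there involves both $t_1$ and $t_2$.
\end{proof}

Propositions~\ref{prop:construction} and~\ref{prop:diagonal} prove Theorem~\ref{main:GW}. By \eqref{eq:GW} and Lemma~\ref{lem:polynomials}, $\GW(\mu)$ determines $\mu$ on a dense subset of $C$, so the map $\mu\mapsto\GW(\mu)$ is injective.

\section{Valuations on functions on open convex sets}

Here $F$ is again any Hausdorff real topological vector space. Of the preceding results on valuations we need only Lemma~\ref{lem:hinge}.

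\begin{proof}[Proof of Theorem~\ref{main:open}]
We may assume $U\ne V$. Fix $x_0\in U$, extend $f\in\Conv(U,\R)$ by $+\infty$ outside $U$, and set
\[
\iota f(x):=\lim_{t\uparrow1}f\big((1-t)x_0+tx\big),\qquad x\in V.
\]
By \cite[Theorems 7.4 and 7.5]{Rockafellar}, this limit exists and defines an element of $\Conv(V)$ that agrees with $f$ off $\partial U$. The map $\iota:\Conv(U,\R)\to C_U$ and the restriction map $\res$ both commute with maxima, with convex minima and with the addition of affine functions. Both are continuous by Proposition~\ref{prop:epi}. Composition with them thus gives continuous linear maps $\iota^*$ and $\res^*$ between the two spaces of valuations. As $\res\circ\,\iota$ is the identity, these maps are mutually inverse once we show that
\begin{equation}\label{eq:restrict}
\mu(\iota(f|_U))=\mu(f)\quad\text{for }\mu\in\VConv(C_U;V,F),\ f\in C_U.
\end{equation}
By density, it is enough to treat finite $f$.

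Let $\ell$ be a non-constant affine function with $\ell\le0$ on $U$, and let $g\in\Conv(V,\R)$. Since $\ell^+$ vanishes on $\{\ell=0\}$, Lemma~\ref{lem:hinge} gives
\[
\mu(g+\ell^+)-\mu(g)=\mu(g+(j+1)\ell^+)-\mu(g+j\ell^+)\quad\text{for all }j\in\mathbb N.
\]
The functions $g+j\ell^+$ epi-converge to the function that equals $g$ on $\{\ell\le0\}$ and $+\infty$ elsewhere. This limit lies in $C_U$, so the right-hand side tends to zero. Hence $\mu(g+\ell^+)=\mu(g)$.

Now write $\overline U=\bigcap_{i\ge1}\{\ell_i\le0\}$ with non-constant affine functions $\ell_i$, and put $f_j=f+\sum_{i\le j}(j\ell_i)^+$. By the previous paragraph, $\mu(f_j)=\mu(f)$ for all $j$. The functions $f_j$ epi-converge to the function that equals $f$ on $\overline U$ and $+\infty$ elsewhere, which is $\iota(f|_U)$. This proves \eqref{eq:restrict}.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

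\bibitem{Alesker}
S.~Alesker.
On P.~McMullen's conjecture on translation invariant valuations.
\emph{Adv. Math.} 155 (2000), 239--263.

\bibitem{BDF}
R.~Brunetti, M.~D\"utsch and K.~Fredenhagen.
Perturbative algebraic quantum field theory and the renormalization groups.
\emph{Adv. Theor. Math. Phys.} 13 (2009), 1541--1599. arXiv:0901.2038.

\bibitem{CLM}
A.~Colesanti, M.~Ludwig and F.~Mussnig.
A homogeneous decomposition theorem for valuations on convex functions.
\emph{J. Funct. Anal.} 279 (2020), 108573.

\bibitem{Djokovic}
D.~\v{Z}.~Djokovi\'c.
A representation theorem for $(X_1-1)(X_2-1)\cdots(X_n-1)$ and its applications.
\emph{Ann. Polon. Math.} 22 (1969), 189--198.

\bibitem{GoodeyWeil}
P.~Goodey and W.~Weil.
Distributions and valuations.
\emph{Proc. London Math. Soc.} (3) 49 (1984), 504--516.

\bibitem{Hepworth}
R.~Hepworth.
Groups of convex bodies.
arXiv:2207.14021.

\bibitem{Klain}
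D.~A.~Klain.
A short proof of Hadwiger's characterization theorem.
\emph{Mathematika} 42 (1995), 329--339.

\bibitem{Knoerr}
J.~Knoerr.
The support of dually epi-translation invariant valuations on convex functions.
\emph{J. Funct. Anal.} 281 (2021), 109059. arXiv:2005.00486.

\bibitem{KnoerrLocal}
J.~Knoerr.
Polynomial local functionals on convex functions.
arXiv:2512.15402.

\bibitem{KnoerrUlivelli}
J.~Knoerr and J.~Ulivelli.
Polynomial valuations on convex functions and their maximal extensions.
arXiv:2408.06946.

\bibitem{McMullen}
P.~McMullen.
Valuations and Euler-type relations on certain classes of convex polytopes.
\emph{Proc. London Math. Soc.} (3) 35 (1977), 113--135.

\bibitem{Rockafellar}
R.~T.~Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem{RW}
R.~T.~Rockafellar and R.~J.-B.~Wets.
\emph{Variational Analysis}.
Grundlehren der mathematischen Wissenschaften 317, Springer, 2009.

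\bibitem{Shvedov}
A.~S.~Shvedov.
Coconvex approximation of functions of several variables by polynomials.
\emph{Mat. Sb.} 115(157) (1981), 577--588.

\end{thebibliography}

\end{document}
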